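\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ECC}{\textsc{Edge Clique Cover}\xspace}

\title{Four colours suffice for the \ECC lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \ECC problem asks whether $k$ cliques suffice to cover all edges of a graph $G$. Cygan, Pilipczuk and Pilipczuk proved a double-exponential lower bound for it by reducing $3$-CNF-SAT, with $n$ variables and $m$ clauses, to instances with $k=O(\log n)$ and $|V(G)|=O(n+m)$. We give a short, self-contained proof of their theorem. We express the formula as a $4$-colouring problem and complement the graph. The edges of the complement are covered by $O(\log n)$ explicit cliques, and the four remaining cliques are the colour classes. The cocktail party graphs of the original proof, and the gadgets that control their covers, are not needed.
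\end{abstract}

\section{Introduction}

A parameterized problem is \emph{fixed-parameter tractable} if an instance $x$ with parameter $k$ can be decided in time $f(k)|x|^{O(1)}$ for some computable function $f$. Once a problem is known to be in this class, one would like to know how fast $f$ has to grow. Lower bounds on $f$ are usually obtained by reducing from $3$-CNF-SAT while keeping the parameter small. This paper concerns a textbook example~\cite[Chapter~14]{book} in which the parameter can be made logarithmic, so that the lower bound is double-exponential.

\medskip
\noindent\fbox{\begin{minipage}{0.95\textwidth}
\ECC\\
\textbf{Input:} A graph $G$ and an integer $k$.\\
\textbf{Question:} Is there a family of at most $k$ cliques of $G$ such that every edge has both endpoints in some member of the family?
\end{minipage}}
\medskip

The problem is NP-complete~\cite{ksw,orlin}. Gramm et al.~\cite{gramm} reduce any instance to one with at most $2^k$ vertices, which leads to an algorithm with running time $2^{2^{O(k)}}+|V(G)|^{O(1)}$. The matching lower bound rests on the following theorem of Cygan, Pilipczuk and Pilipczuk, of which we give a new proof.

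\begin{theorem}[\cite{cpp}]\label{thm:main}
Given a $3$-CNF formula $\Phi$ with $n$ variables and $m$ clauses, one can compute in polynomial time an instance $(G,k)$ of \ECC, with $k=O(\log n)$ and $|V(G)|=O(n+m)$, that is a yes-instance if and only if $\Phi$ is satisfiable.
\end{theorem}

In~\cite{cpp} the running-time bound is stated under the Exponential Time Hypothesis~\cite{ipz}. Refutations of that hypothesis were announced in 2026; see~\cite{sh} for an account. Theorem~\ref{thm:main} is unconditional, and the lower bound needs only the much weaker assumption below, which follows, for instance, from the Satisfiability Hypothesis of Stearns and Hunt~\cite{stearns,sh}.

\begin{corollary}
Suppose that for some $\varepsilon>0$ there is no $2^{n^{\varepsilon}}(n+m)^{O(1)}$-time algorithm for $3$-CNF-SAT. Then for some $\delta>0$ there is no $2^{2^{\delta k}}|V(G)|^{O(1)}$-time algorithm for \ECC.
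\end{corollary}
\begin{proof}
Theorem~\ref{thm:main} gives $k\le c\log_2 n$ for a constant $c$. For $\delta=\varepsilon/c$ we have $2^{\delta k}\le n^{\varepsilon}$.
\end{proof}

The proof in~\cite{cpp} stores a truth assignment in a clique cover of a \emph{cocktail party graph}, that is, a complete graph minus a perfect matching. Such a graph has small covers that do not have the intended form, and much of the work goes into excluding them. This takes two structural lemmas on covers by complementary cliques, a logarithmic number of forcing vertices, and a second copy of the gadget. The formula must also be modified to admit a balanced assignment, and the auxiliary edges are covered by six separate families of cliques. The simplest earlier reduction of this kind known to us is that of Chandran, Issac and Karrenbauer~\cite{cik} for \textsc{Biclique Cover}. It yields Theorem~\ref{thm:main} after each side of the bipartite graph is completed to a clique and given a new vertex adjacent to all of it. That reduction follows the same plan, with a complete bipartite graph minus a perfect matching as the assignment gadget.

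Our proof has no gadget whose covers must be analysed. We start from a graph $F$ that is $4$-colourable exactly when $\Phi$ is satisfiable. We complement $F$ and add a vertex $s_0$ adjacent to all its vertices, so that covering the edges at $s_0$ amounts to colouring $F$. The edges of the complement itself are only a nuisance. Since $F$ is sparse, they can be covered by $O(\log n)$ cliques known in advance, and one extra vertex per clique prevents this part of the budget from being spent on $s_0$. All the choices in a solution are then made by four cliques.

The ingredients have precedents, and our contribution is to observe that together they prove Theorem~\ref{thm:main}. Universal vertices were used by Kou, Stockmeyer and Wong~\cite{ksw} to pass from covering vertices to covering edges. Paying for auxiliary edges with simplicial vertices, and covering them by means of binary labels, are ideas we take from~\cite{cpp}. Covers in which an independent set accounts for all but a few cliques are studied by Fomin et al.~\cite{fgss}. Alon~\cite{alon} showed that complements of bounded-degree graphs have clique covers of logarithmic size, and the argument extends to bounded degeneracy~\cite{lpssz}; our Lemma~\ref{lem:cover} is an explicit special case. Kowalik, Lauri and Soca\l{}a~\cite{kls} use logarithmic biclique covers for a similar purpose in a reduction for rainbow colouring. Finally, $F$ is the graph of the classical reduction to \textsc{Vertex Cover}~\cite{gj}, with a palette triangle attached as in the usual reductions to colouring. The proof below does not rely on any of these results.

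\section{Double-exponential lower bound}

Graphs are finite and simple, cliques are viewed as vertex sets, and logarithms are binary. We write $N_F(S)$ for the set of vertices that have a neighbour in $S$ in the graph $F$.

Section~\ref{sec:layers} shows how to cover the non-edges of a suitably sparse graph with few independent sets. Section~\ref{sec:construction} builds the instance $(G,k)$, and Sections~\ref{sec:completeness} and~\ref{sec:soundness} prove the two directions of the equivalence.

\subsection{Layered graphs}\label{sec:layers}

\begin{definition}
An \emph{$r$-layering} of a graph $F$ is a partition of $V(F)$ into independent sets $V_1,\dots,V_r$, possibly empty, such that for all $i<j$ each vertex of $V_j$ has at most one neighbour in $V_i$.
\end{definition}

\begin{lemma}\label{lem:cover}
Given a graph $F$ on $N\ge2$ vertices and an $r$-layering of it, one can compute in polynomial time at most $r(r+1)\lceil\log N\rceil$ nonempty independent sets of $F$ such that any two distinct non-adjacent vertices lie together in one of them.
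\end{lemma}
\begin{proof}
Label the vertices with distinct binary strings of length $\ell=\lceil\log N\rceil$. For all $1\le i\le j\le r$, each position $q\in\{1,\dots,\ell\}$ and each bit $b\in\{0,1\}$, let
\[
S=\{u\in V_i:\text{the $q$-th bit of the label of $u$ is $b$}\},
\qquad
I=S\cup\bigl(V_j\setminus N_F(S)\bigr).
\]
Output $I$ if it is nonempty. There are $r(r+1)\ell$ choices of $(i,j,q,b)$. Each $I$ is independent, being the union of two independent sets with no edge between them.

Let $u\in V_i$ and $v\in V_j$ be distinct and non-adjacent, where $i\le j$. The vertex $v$ has at most one neighbour $w$ in $V_i$. If $w$ exists, then $w\ne u$, and we choose a position $q$ at which the labels of $u$ and $w$ differ. Otherwise we choose any $q$. Let $b$ be the $q$-th bit of the label of $u$. For this choice, $S$ contains $u$ and no neighbour of $v$, so $u,v\in I$.
\end{proof}

\subsection{Construction}\label{sec:construction}

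\subsubsection{Preprocessing of the formula}

We may assume that $n\ge2$ and that no clause is empty, since the other cases can be decided directly. By repeating literals, we write each clause as an ordered triple of literals. We then delete duplicate clauses, so that $m\le(2n)^3$.

\subsubsection{The graph to be coloured}

The graph $F$ consists of a triangle $g_1g_2g_3$ and the following vertices and edges.
\begin{itemize}
\item For each variable $x$, add two \emph{literal vertices} $x$ and $\neg x$, and make $\{x,\neg x,g_1,g_2\}$ a clique.
\item For each clause $\Psi$, add three \emph{clause vertices} $p_{\Psi,1},p_{\Psi,2},p_{\Psi,3}$, and make $\{p_{\Psi,1},p_{\Psi,2},p_{\Psi,3},g_3\}$ a clique.
\item Join each $p_{\Psi,\alpha}$ to the vertex of the $\alpha$-th literal of $\Psi$. We call these edges \emph{links}.
\end{itemize}
Thus $F$ has $N=2n+3m+3$ vertices. The following sets, in this order, form an $8$-layering of $F$, where $x$ ranges over the variables and $\Psi$ over the clauses:
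\[
\{g_1\},\quad\{g_2\},\quad\{g_3\},\quad\{x\}_x,\quad\{\neg x\}_x,\quad
\{p_{\Psi,1}\}_\Psi,\quad\{p_{\Psi,2}\}_\Psi,\quad\{p_{\Psi,3}\}_\Psi .
\]
Indeed, all eight sets are independent and the first three are singletons. Every vertex outside the first three layers has exactly one literal neighbour, and a clause vertex has exactly one neighbour in each of the other two clause layers.

\subsubsection{The instance and its budget}

Let $I_1,\dots,I_t$ be the independent sets that Lemma~\ref{lem:cover} produces for $F$. To obtain $G$, take the complement of $F$ and add pairwise non-adjacent vertices $s_0,s_1,\dots,s_t$ with neighbourhoods
\[
N_G(s_0)=V(F),\qquad N_G(s_h)=I_h\quad(1\le h\le t).
\]
Set $k=t+4$. The construction takes polynomial time. Since $N=O(n^3)$, we have
\[
k\le72\lceil\log N\rceil+4=O(\log n),\qquad |V(G)|=N+t+1=O(n+m).
\]

\subsection{Completeness}\label{sec:completeness}

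\begin{lemma}\label{lem:completeness}
If $\Phi$ is satisfiable, then the edges of $G$ can be covered with $k$ cliques.
\end{lemma}
\begin{proof}
Fix a satisfying assignment. Give $g_1,g_2,g_3$ the colours $1,2,3$, respectively. Give colour $3$ to the true literals and colour $0$ to the false ones. In each clause, give colour $0$ to one clause vertex linked to a true literal, and colours $1$ and $2$ to the other two. Each four-vertex clique in the definition of $F$ receives four different colours. The endpoints of a link could share only the colour $0$, and our choice excludes this. Hence the colouring of $F$ is proper.

Each of the four colour classes, together with $s_0$, is a clique of $G$, and these cliques cover the edges at $s_0$. The $t$ cliques $I_h\cup\{s_h\}$ cover the edges at $s_1,\dots,s_t$. By Lemma~\ref{lem:cover} they also cover all edges of the complement of $F$.
\end{proof}

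\subsection{Soundness}\label{sec:soundness}

\begin{lemma}\label{lem:soundness}
If the edges of $G$ can be covered with at most $k$ cliques, then $\Phi$ is satisfiable.
\end{lemma}
\begin{proof}
Each of $s_1,\dots,s_t$ is incident with an edge, so it lies in a clique of the cover. No clique contains two of $s_0,s_1,\dots,s_t$. Hence at most $k-t=4$ cliques of the cover contain $s_0$. Colour each vertex $v$ of $F$ by one of these cliques that covers the edge $s_0v$. Vertices of the same colour are adjacent in $G$, and thus non-adjacent in $F$. So $F$ has a proper colouring with four available colours.

Let $0$ be the colour that does not appear on the triangle $g_1g_2g_3$. Every four-vertex clique of $F$ has exactly one vertex of colour $0$. In particular, for each variable $x$ exactly one of $x$ and $\neg x$ has colour $0$; declare this literal false and the other one true. Likewise, every clause has a clause vertex of colour $0$. The literal linked to that vertex has a different colour, so it is true. Thus every clause is satisfied.
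\end{proof}

Lemmas~\ref{lem:completeness} and~\ref{lem:soundness}, with the bounds of Section~\ref{sec:construction}, prove Theorem~\ref{thm:main}.

\section{Conclusions}

The hardness of \ECC with logarithmically many cliques is the hardness of colouring a sparse graph with a constant number of colours. The passage from $F$ to $G$ does not depend on the formula: for any graph $F$ whose non-edges are covered by $t$ nonempty independent sets, the arguments above show that a smallest edge clique cover of $G$ has exactly $t+\chi(F)$ members, where $\chi(F)$ is the chromatic number of $F$.

We did not optimize the constant in the bound on $k$. Discarding repeated sets in Lemma~\ref{lem:cover} already gives $k\le20\lceil\log N\rceil+30$, since the pairs with $i=j$ or $i\le3$ produce at most $26$ distinct sets in total and only ten other pairs remain. It would be interesting to determine the best base $c$ for which \ECC can be solved in time $2^{c^k}|V(G)|^{O(1)}$.

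\begin{thebibliography}{99}
\small

\bibitem{alon}
N.~Alon.
Covering graphs by the minimum number of equivalence relations.
\emph{Combinatorica}, 6(3):201--206, 1986.

\bibitem{cik}
S.~Chandran, D.~Issac, and A.~Karrenbauer.
On the parameterized complexity of biclique cover and partition.
In \emph{IPEC 2016}, LIPIcs 63, article 11.

\bibitem{book}
M.~Cygan, F.~V. Fomin, \L.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh.
\emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{cpp}
M.~Cygan, M.~Pilipczuk, and M.~Pilipczuk.
Known algorithms for Edge Clique Cover are probably optimal.
\emph{SIAM J. Comput.}, 45(1):67--83, 2016. arXiv:1203.1754.

\bibitem{fgss}
F.~V. Fomin, P.~A. Golovach, D.~Sagunov, and K.~Simonov.
Edge clique partition and cover beyond independence.
In \emph{ESA 2025}, LIPIcs 351, article 43. arXiv:2506.21216.

\bibitem{gj}
M.~R. Garey and D.~S. Johnson.
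\emph{Computers and Intractability: A Guide to the Theory of NP-Completeness}. W.~H. Freeman, 1979.

\bibitem{gramm}
J.~Gramm, J.~Guo, F.~H\"uffner, and R.~Niedermeier.
Data reduction and exact algorithms for clique cover.
\emph{ACM J. Exp. Algorithmics}, 13, 2008.

\bibitem{ipz}
R.~Impagliazzo, R.~Paturi, and F.~Zane.
Which problems have strongly exponential complexity?
\emph{J. Comput. Syst. Sci.}, 63(4):512--530, 2001.

\bibitem{ksw}
L.~T. Kou, L.~J. Stockmeyer, and C.~K. Wong.
Covering edges by cliques with regard to keyword conflicts and intersection graphs.
\emph{Commun. ACM}, 21(2):135--139, 1978.

\bibitem{kls}
\L.~Kowalik, J.~Lauri, and A.~Soca\l{}a.
On the fine-grained complexity of rainbow coloring.
arXiv:1602.05608, 2016.

\bibitem{lpssz}
D.~Lokshtanov, F.~Panolan, S.~Saurabh, R.~Sharma, and M.~Zehavi.
Covering small independent sets and separators with applications to parameterized algorithms.
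\emph{ACM Trans. Algorithms}, 16(3), 2020.

\bibitem{sh}
MIT Hardness Group, J.~Brunner, E.~D. Demaine, F.~Frei, T.~Gomez, M.~Hecher, J.~Li, and J.~Lynch.
ETH is dead, long live SH.
arXiv:2611.02650, 2026.

\bibitem{orlin}
J.~Orlin.
Contentment in graph theory: covering graphs with cliques.
\emph{Indag. Math.}, 80(5):406--424, 1977.

\bibitem{stearns}
R.~E. Stearns and H.~B. Hunt III.
Power indices and easier hard problems.
\emph{Math. Systems Theory}, 23:209--225, 1990.

\end{thebibliography}

\end{document}
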